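\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\items}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\APS}{\mathrm{APS}}

\title{On the value of the bidding game for submodular agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bidding game for allocating indivisible goods to agents with arbitrary entitlements, in which the highest bidder of each round pays her bid and picks one item. Ben Uziahu and Feige [2023] showed that a submodular agent can secure $\frac13$ of her anyprice share (APS) in this game, whatever the other agents do. We determine what an optimal strategy secures when items are small. For every monotone valuation with small marginal values, an agent of entitlement $b$ can secure essentially the expected value of a random bundle that contains each item independently with probability $b$, and the other agents can hold her to essentially this value. For submodular agents this gives a $1-(1-b)^{1/b}-o(1)\ge 1-\frac1e-o(1)$ fraction of the APS. The ratio is tight for every $b=\frac1n$, and it is attained in randomized polynomial time with value queries. Some restriction on item values is necessary: there is a coverage valuation for which no strategy secures half of the APS.
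\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible goods is to be divided, without payments, among agents whose entitlements $b_i>0$ sum to~$1$. Agent $i$ has a valuation $v_i\colon 2^{\items}\to\mathbb{R}_{\ge0}$, and wants a bundle whose value is a large fraction of her share. We use the maximin share (MMS)~\cite{Budish11} for equal entitlements and the anyprice share (APS)~\cite{BEF21} for arbitrary entitlements (see Section~\ref{sec:defs}).

One way of proving that fair allocations exist is to let the agents play a game, and to give each of them a strategy that secures a good bundle. Such a proof yields more than existence. The guarantee of an agent does not depend on the valuations of the others, on their honesty, or on whether they collude. We ask how much an agent loses by insisting on a guarantee of this strong kind.

\subsection{The bidding game}

We use the game of Babaioff, Ezra and Feige~\cite{BEF21}, in the form analyzed by Ben Uziahu and Feige~\cite{BUF23}. Each agent starts with an amount of artificial money equal to her entitlement. In every round, each agent who still has money bids an amount between $0$ and her remaining budget. A highest bidder wins, with ties broken adversarially. She pays her bid, which leaves the game, and takes \emph{one} remaining item of her choice. The payment and the choice are public. A strategy \emph{secures} a value if it yields a bundle of at least this value against every behavior of the other agents.

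The strategies of~\cite{BUF23} bid in proportion to the largest available marginal value. They secure $\frac13$ of the APS of a submodular agent, and $\frac{10}{27}$ of her MMS in a variant of the game for equal entitlements. The submodular negative examples of~\cite{BUF23} concern these particular strategies. They leave open what the game itself can offer.

\subsection{Classes of valuation functions}

All valuations are monotone and satisfy $v(\emptyset)=0$. We write $S+e$ for $S\cup\{e\}$, $S-e$ for $S\setminus\{e\}$, and $v(e\mid S)=v(S+e)-v(S)$ for a \emph{marginal value}. A valuation is \emph{submodular} if $v(e\mid S)\ge v(e\mid T)$ whenever $S\subseteq T$. It is \emph{XOS} if it is a maximum of additive valuations. In a \emph{coverage} valuation every item is a subset of a finite weighted universe, and the value of a bundle is the weight of the union. Coverage valuations are submodular.

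\subsection{Our main results}

Let $\items_x$ be a random set that contains each item independently with probability $x$, and let
\[
F(x)=\E\,[v(\items_x)].
\]
Our main theorem says that when marginal values are small, the game is worth essentially $F(b)$ to an agent of entitlement $b$. In other words, the value that a lottery over the items gives her in expectation can be obtained with certainty, against adversarial opponents.

The statement uses a slight smoothing of $F$, as a general valuation may have a sharp threshold at $b$. For an integer $k\ge2$, let $t$ have density $kt^{k-1}$ on $[0,1]$, and let $\tau_k=(1-\frac1k)t$. Then $0\le\tau_k\le1$ and $\E[\tau_k]=\frac{k-1}{k+1}\ge1-\frac2k$.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Consider an agent with entitlement $b$ and a monotone valuation whose marginal values are at most $w$. For every integer $k\ge2$ the following hold.
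\begin{enumerate}
\item She has a strategy that secures at least $\E[F(\tau_k b)]-6k^2w$.
\item If the number of other agents is between $1$ and $4k^2$, then they can jointly ensure that she gets at most $\E[F(1-\tau_k(1-b))]+6k^2w$.
\end{enumerate}
\end{restatable}

The error term in the first part depends neither on the number of items nor on the number of agents. Now let $\rho(b)=1-(1-b)^{1/b}$. This function increases from $1-\frac1e$ to $1$ on $(0,1]$.

\begin{restatable}{theorem}{thmSub}\label{thm:sub}
Let $\varepsilon>0$. Consider a submodular agent with entitlement $b$, for whom every item has value either at most $\varepsilon\cdot\APS$ or at least $\rho(b)\cdot\APS$. She has a strategy that secures at least
\[
\big(\rho(b)-7\varepsilon^{1/3}\big)\cdot\APS\ \ge\ \big(1-\tfrac1e-7\varepsilon^{1/3}\big)\cdot\APS .
\]
\end{restatable}

All agents to whom the theorem applies can use their strategies at the same time, so one allocation meets all of their guarantees. The strategy for small items is efficient, and does not need the value of the APS.

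\begin{restatable}{corollary}{corPoly}\label{cor:poly}
Consider a submodular agent with entitlement $b$, let $w=\max_e v(\{e\})$, and let $k\ge 2$ be an integer. She has a randomized strategy that uses value queries, runs in time polynomial in $m$, $k$ and $\log\frac1\eta$, and with probability at least $1-\eta$ gets a value of at least $(1-\frac2k)\rho(b)\cdot\APS-(6k^2+1)w$.
\end{restatable}

The second part of Theorem~\ref{thm:main} shows that $\rho(b)$ is the right ratio. It also sharpens the XOS example of~\cite{BUF23}, whose analysis there gives a bound of $O(1/\sqrt n)$.

\begin{restatable}{proposition}{propTight}\label{prop:tight}
Consider $n\ge2$ agents with equal entitlements, and let $\varepsilon>0$. There are a coverage valuation and an XOS valuation, each with MMS and APS equal to $1$ and with item values at most $\varepsilon$, for which no strategy secures more than $\rho(\frac1n)+\varepsilon$ and $\frac1n+\varepsilon$, respectively.
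\end{restatable}

Finally, items of intermediate value are an obstacle for every strategy.

\begin{restatable}{theorem}{thmHalf}\label{thm:half}
For every $n\ge1000$ there is a coverage valuation such that an agent of entitlement $\frac1n$, playing against one opponent, cannot secure more than $\frac{31}{63}<\frac12$ of her APS.
\end{restatable}

These results fall short of the central question in this area, which is to find the best MMS and APS ratios with no restriction on item values. We do not improve the known ratios for that case. What we settle is the power of the bidding game for small items. Theorem~\ref{thm:half} adds that no strategy for this game can prove that $\frac12$-APS allocations always exist for submodular agents.

\subsection{Basic definitions}\label{sec:defs}

\begin{definition}
\textbf{(Maximin share)} With $n$ equally entitled agents, the MMS of an agent is the largest $z$ such that $\items$ can be partitioned into $n$ bundles, each worth at least $z$ to her.
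\end{definition}

\begin{definition}\label{def:aps}
\textbf{(Anyprice share, dual form~\cite{BEF21})} The APS of an agent with entitlement $b$ is the largest $z$ for which there is a random bundle $B$ such that $v(B)\ge z$ always holds, and $\Pr[e\in B]\le b$ for every item $e$.
\end{definition}

For $b=\frac1n$, the APS lies between the MMS and $v(\items)$.

\subsection{Related work}

\begin{itemize}
\item \emph{Share guarantees.} For submodular valuations, $\frac13$-MMS allocations are due to Ghodsi et al.~\cite{GHSSY18}, and $\frac{10}{27}$-MMS and $\frac13$-APS allocations to~\cite{BUF23}. No ratio above $\frac23$ is possible in general~\cite{KKM23}. For XOS valuations, $\frac14$-APS allocations exist~\cite{FR26}. For subadditive valuations, constant MMS ratios were recently obtained in~\cite{NPS26,FF26}.

\item \emph{Small items.} The function $F$ is the multilinear extension of $v$ on the diagonal. The inequality $F(b)\ge\rho(b)\cdot\APS$ is a standard correlation gap bound~\cite{CCPV11}. Hence, when all items are small, allocations of the quality given by Theorem~\ref{thm:sub} can be obtained centrally, by rounding the multilinear extension~\cite{CVZ10,CKKM24}. Our contribution is that a single agent can enforce this quality. The ratio $\rho(\frac1n)$ is also the limit for welfare maximization with polynomially many value queries~\cite{MSV08}.

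\item \emph{Bidding and random turns.} In the terminology of Lazarus et al.~\cite{LLPSU99}, our game is a \emph{poorman} game. They showed that in \emph{Richman} games, where the winner pays her opponent, the threshold budgets are given by a game whose turns are decided by a fair coin. Peres et al.~\cite{PSSW07} showed that an item-picking game with random turns has the value of a random set of items. Avni, Henzinger and Ibsen-Jensen~\cite{AHI18} proved that strongly connected mean-payoff poorman games have the value of a game with biased random turns. Theorem~\ref{thm:main} can be viewed as an analogue of this last result for a finite game, in which positions never recur and the payoff is an arbitrary monotone function of the items won.
\end{itemize}

\section{Proofs of our results}

\subsection{Preliminaries}

Fix an agent with valuation $v$. A \emph{position} is a triple $(A,R,r)$, where $A$ is the set of items that she holds, $R$ is the set of remaining items, and $r$ is her budget divided by the total remaining budget of all agents, including herself. The initial position is $(\emptyset,\items,b)$. Let $F_{A,R}(x)=\E[v(A\cup R_x)]$, and for $e\in R$ let
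\[
D_e(x)=F_{A+e,R-e}(x)-F_{A,R-e}(x).
\]
This is an expected marginal value, so $0\le D_e(x)\le w$. Conditioning on whether $e\in R_x$ gives
\begin{equation}\label{eq:split}
F_{A,R-e}(x)=F_{A,R}(x)-xD_e(x),\qquad F_{A+e,R-e}(x)=F_{A,R}(x)+(1-x)D_e(x).
\end{equation}
By the chain rule, $F_{A,R}'=\sum_{e\in R}D_e$. In particular, $0\le F_{A,R}'\le mw$.

We include a proof of the following known facts for completeness.

\begin{claim}\label{cl:gap}
If $v$ is submodular, then $F$ is concave and $F(b)\ge\rho(b)\cdot\APS$.
\end{claim}

\begin{proof}
Take $A=\emptyset$ and $R=\items$. By submodularity every $D_e$ is nonincreasing, so $F$ is concave. Let $B$ be as in Definition~\ref{def:aps}. For every set $S$,
\[
b\sum_{e\in\items}v(e\mid S)\ \ge\ \E\sum_{e\in B}v(e\mid S)\ \ge\ \APS-v(S).
\]
Take $S=\items_x$, and note that $\E[v(e\mid\items_x)]=(1-x)D_e(x)$. We get $b(1-x)F'(x)\ge\APS-F(x)$. Hence $(\APS-F(x))(1-x)^{-1/b}$ is nonincreasing on $[0,1)$. It follows that $\APS-F(x)\le(1-x)^{1/b}\APS$ on $[0,1]$.
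\end{proof}

Fix $k\ge2$. For a polynomial $f$, define its \emph{smoothing} by
\[
\overline f(s)=\int_0^1 f(st)\,kt^{k-1}\,dt .
\]

\begin{claim}\label{cl:smooth}
Let $f$ be a polynomial that is nondecreasing on $[0,1]$, and let $s,s'\in(0,1]$. Then $s\overline f{}'(s)=k\big(f(s)-\overline f(s)\big)\ge0$, and
\[
\overline f(s')\ \ge\ \overline f(s)+\Big(1-\big(s/s'\big)^k\Big)\big(f(s)-\overline f(s)\big).
\]
\end{claim}

\begin{proof}
We have $s^k\overline f(s)=\int_0^s f(x)kx^{k-1}dx$. Differentiating gives the identity, and $\overline f(s)\le f(s)$ by monotonicity. Whether $s'$ is larger or smaller than $s$, monotonicity also gives
\[
(s')^k\overline f(s')-s^k\overline f(s)=\int_s^{s'}f(x)kx^{k-1}dx\ \ge\ \big((s')^k-s^k\big)f(s).
\]
Divide by $(s')^k$ and rearrange.
\end{proof}

\subsection{The value of the game for small items}

We first explain the idea informally. The agent would like $F_{A,R}(r)$ never to decrease, since it starts at $F(b)$ and ends at the value of her bundle. Suppose that she bids a small fraction $z$ of her budget, and let $\Lambda=rF'_{A,R}(r)$.
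\begin{itemize}
\item If another agent takes $e$, she loses $rD_e(r)$. Her relative budget grows, which to first order gains her at least $rz\Lambda$.
\item If she takes $e$, she gains $(1-r)D_e(r)$. Her relative budget shrinks, which to first order costs her $(1-r)z\Lambda$.
\end{itemize}
The choice $z=\max_eD_e(r)/\Lambda$ balances both cases. Unlike proportional bids, these bids can rise over time, as the substitutes for an item become scarce.

There are two difficulties in turning this into a proof. The slope $\Lambda$ may be tiny, and then $z$ is not small. Moreover, the slope may change abruptly, and a loss in each of $m$ rounds would add up. We handle the first difficulty by rewarding the agent for leaving part of her budget out of the calculation. We handle the second by smoothing, and by always leaving out a $\frac1k$ fraction of the budget.

Assume that $w>0$, as otherwise there is nothing to prove. Define the potential
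\[
\Phi(A,R,r)=\max_{0\le\theta\le1-1/k}\Big\{\overline F_{A,R}(\theta r)-6k^2w\,\theta\Big\}.
\]
It is nondecreasing in $r$. It is always at least $v(A)$ (take $\theta=0$), and it equals $v(A)$ when $R=\emptyset$.

Suppose that the agent bids a fraction $z<1$ of her budget. If she wins, her relative budget becomes $r^-(z)$, and if she loses it becomes at least $r^+(z)$, where
\[
r^-(z)=\frac{r(1-z)}{1-rz},\qquad r^+(z)=\frac{r}{1-rz}.
\]
In particular, she can lose only if $r^+(z)\le1$.

\begin{lemma}\label{lem:round}
In every position with $R\neq\emptyset$ and $r>0$, there are $z\in[0,\frac{5}{24k^2}]$ and $e^*\in R$ such that:
\begin{enumerate}
\item if $r^+(z)\le1$, then $\Phi(A,R-e,r^+(z))\ge\Phi(A,R,r)$ for every $e\in R$;
\item $\Phi(A+e^*,R-e^*,r^-(z))\ge\Phi(A,R,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ attain the maximum in $\Phi(A,R,r)$. If $\theta=0$ then $\Phi(A,R,r)=v(A)$, and $z=0$ works with any item $e^*$. So assume that $\theta>0$, and write
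\[
f=F_{A,R},\qquad s=\theta r,\qquad G=f(s)-\overline f(s).
\]
The maximized expression has a nonnegative derivative at $\theta$, so $r\overline f{}'(s)\ge6k^2w$. By Claim~\ref{cl:smooth},
\begin{equation}\label{eq:slope}
G\ \ge\ 6kw\theta\ >\ 0 .
\end{equation}
Let $e^*$ maximize $\overline D_e(s)$ over $e\in R$, and let $d=\overline D_{e^*}(s)\le w$. Set
\[
c=1+\frac1{2k}\le\frac54,\qquad z=\frac{c\,\theta d}{kG}.
\]
By~\eqref{eq:slope},
\begin{equation}\label{eq:z}
z\ \le\ \frac{cd}{6k^2w}\ \le\ \frac5{24k^2}.
\end{equation}
In both parts we bound the new potential from below by using the same $\theta$.

\medskip\noindent\emph{Part 1.} Let $f_0=F_{A,R-e}$ and $s'=\theta r^+(z)$, so that $s/s'=1-rz$. We must show that $\overline f_0(s')\ge\overline f(s)$. By~\eqref{eq:split},
\[
\overline f(s)-sd\ \le\ \overline f_0(s)\ \le\ \overline f(s),\qquad f_0(s)\ge f(s)-sw .
\]
As $s\le\theta$, inequality~\eqref{eq:slope} gives $f_0(s)-\overline f_0(s)\ge G-sw\ge(1-\frac1{6k})G$. By~\eqref{eq:z},
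\[
1-(1-rz)^k\ \ge\ krz(1-kz)\ \ge\ krz\Big(1-\frac5{24k}\Big).
\]
Note that $krzG=csd$. Applying Claim~\ref{cl:smooth} to $f_0$, we obtain
\[
\overline f_0(s')-\overline f(s)\ \ge\ -sd+csd\Big(1-\frac5{24k}\Big)\Big(1-\frac1{6k}\Big)
\ \ge\ sd\Big[\Big(1+\frac1{2k}\Big)\Big(1-\frac3{8k}\Big)-1\Big].
\]
The bracket equals $\frac{2k-3}{16k^2}$, which is positive.

\medskip\noindent\emph{Part 2.} Let $f_1=F_{A+e^*,R-e^*}$ and $s'=\theta r^-(z)$. Then $s/s'=1+q$, where $q=\frac{z(1-r)}{1-z}$. We must show that $\overline f_1(s')\ge\overline f(s)$. By~\eqref{eq:split}, and as $s\le r$,
\[
\overline f_1(s)\ge\overline f(s)+(1-r)d,\qquad f_1(s)-\overline f_1(s)\le G+w .
\]
By~\eqref{eq:z} and $k\ge2$, we have $(k+1)z\le\frac5{16k}\le\frac1{3k}$. In particular $kq<1$, and so
\[
(1+q)^k-1\ \le\ \frac{kq}{1-kq}\ \le\ \frac{kz(1-r)}{1-(k+1)z}\ \le\ \frac{kz(1-r)}{1-\frac1{3k}} .
\]
The definition of $z$, inequality~\eqref{eq:z} and the bound $\theta\le1-\frac1k$ give
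\[
kz(G+w)\ \le\ cd\Big(\theta+\frac1{6k}\Big)\ \le\ d\Big(1+\frac1{2k}\Big)\Big(1-\frac5{6k}\Big)\ \le\ d\Big(1-\frac1{3k}\Big).
\]
Thus $\big((1+q)^k-1\big)(G+w)\le(1-r)d$. Applying Claim~\ref{cl:smooth} to $f_1$, we obtain
\[
\overline f_1(s')\ \ge\ \overline f_1(s)-(1-r)d\ \ge\ \overline f(s).\qedhere
\]
\end{proof}

We now restate and prove Theorem~\ref{thm:main}.

\thmMain*

\begin{proof}
In every round the agent takes $z$ and $e^*$ from Lemma~\ref{lem:round}, bids a fraction $z$ of her budget, and picks $e^*$ if she wins. Her budget stays positive, so the game continues until $R=\emptyset$. By the lemma and the monotonicity of $\Phi$ in $r$, the potential never decreases. Hence her final bundle $A$ satisfies
\[
v(A)\ \ge\ \Phi(\emptyset,\items,b)\ \ge\ \overline F\big((1-\tfrac1k)b\big)-6k^2w\ =\ \E[F(\tau_kb)]-6k^2w .
\]

For the second part, let $v^*(S)=v(\items)-v(\items\setminus S)$. This is a monotone valuation with marginal values at most $w$, and $\E[v^*(\items_x)]=v(\items)-F(1-x)$. The other agents act as one agent with entitlement $1-b$ and valuation $v^*$, who follows the strategy above. Each prescribed bid is less than a $\frac1{4k^2}$ fraction of their joint budget. So the richest of them can place it, while the rest bid~$0$. By the first part, the set $O$ of items that they win satisfies
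\[
v^*(O)\ \ge\ v(\items)-\E[F(1-\tau_k(1-b))]-6k^2w .
\]
The agent gets $v(\items\setminus O)=v(\items)-v^*(O)$, which is at most the stated bound.
\end{proof}

\subsection{Approximate APS guarantees for submodular agents}

If $v$ is submodular, then $F$ is concave with $F(0)=0$, so $F(\tau_kb)\ge\tau_kF(b)$. By Claim~\ref{cl:gap},
\begin{equation}\label{eq:sub}
\E[F(\tau_kb)]\ \ge\ \Big(1-\frac2k\Big)\rho(b)\cdot\APS .
\end{equation}

\thmSub*

\begin{proof}
We may assume that $\APS>0$ and $\varepsilon\le7^{-3}$. Call an item \emph{large} if its value is at least $\rho(b)\cdot\APS$. We treat large items as in~\cite{BUF23}. While one remains, the agent bids her whole budget. If she wins, she takes a large item and we are done.

Otherwise, the large items disappear after $j\ge0$ rounds, in each of which another agent pays at least $b$. Thus $jb\le1-b$, and her relative budget is now $r\ge\frac b{1-jb}$. The random bundle of Definition~\ref{def:aps} avoids the $j$ allocated items with probability at least $1-jb$. Conditioned on this event, it contains each item with probability at most $r$. So her APS for the remaining items and entitlement $r$ is at least her original APS.

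By submodularity, the marginal values of the remaining items are at most $w=\varepsilon\cdot\APS$. She now plays the strategy of Theorem~\ref{thm:main} in the residual game, with $k=\lceil\frac12\varepsilon^{-1/3}\rceil$. As $\rho(r)\ge\rho(b)$, inequality~\eqref{eq:sub} shows that she secures at least $(\rho(b)-\frac2k-6k^2\varepsilon)\cdot\APS$. Since $\varepsilon^{-1/3}\ge7$, we have $2\le k\le\frac9{14}\varepsilon^{-1/3}$. Therefore $\frac2k\le4\varepsilon^{1/3}$ and $6k^2\varepsilon\le3\varepsilon^{1/3}$.
\end{proof}

\subsection{Polynomial time strategies}

\corPoly*

\begin{proof}
Let $\delta=\frac1{4m}$. The potential of any position can be estimated within $\delta w$ as follows. The expression maximized in $\Phi$ is $(m+6k^2)w$-Lipschitz in $\theta$, so a grid of polynomial size suffices for $\theta$. For each grid point, $\overline F_{A,R}(\theta r)$ is the expectation of a random variable in $[0,mw]$ that can be sampled with one value query. By Hoeffding's inequality, polynomially many fresh samples per estimate ensure that, with probability at least $1-\eta$, all estimates made during the game are accurate. Assume that they are.

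In each round, the agent considers all pairs $(z,e^*)$ in which $e^*\in R$ and $z\in[0,\frac12]$ is a multiple of $\frac\delta m$. The \emph{score} of a pair is the smallest of the potentials that appear on the left hand sides in Lemma~\ref{lem:round}, where those of Part~1 are omitted if $r^+(z)>1$. She plays a pair of highest estimated score. The potential after the round is at least the true score of this pair.

Take the pair given by Lemma~\ref{lem:round}, and round $z$ up to the grid. Part~1 still holds, by monotonicity. The function $r^-$ is $1$-Lipschitz on $[0,\frac12]$ and $\Phi$ is $mw$-Lipschitz in $r$, so Part~2 holds up to $\delta w$. Allowing for estimation errors, the potential drops by at most $3\delta w$ per round, and by less than $w$ in total. The corollary follows from~\eqref{eq:sub}.
\end{proof}

\subsection{Negative examples}

\propTight*

\begin{proof}
Arrange $qn$ items in $q$ rows and $n$ columns. Let $v_1(S)$ be the fraction of the rows that $S$ meets, and let $v_2(S)$ be the largest fraction of a single column that $S$ contains. The first valuation is a coverage valuation. The second is the XOS valuation used in~\cite{BUF23}. For both, every column is worth $1$, as is $\items$, so the MMS and the APS equal $1$. Marginal values are at most $w=\frac1q$.

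Apply the second part of Theorem~\ref{thm:main} with $b=\frac1n$ and $k\ge n$. The random variable $y=1-\tau_k(1-b)$ satisfies $y\ge b$ and $\E[y]\le b+\frac2k$.

For $v_1$, the function $F(x)=1-(1-x)^n$ is $n$-Lipschitz. So the agent gets at most $\rho(\frac1n)+\frac{2n}k+\frac{6k^2}q$.

For $v_2$, the fraction of each column in $\items_x$ has mean $x$ and variance at most $\frac1q$, and hence $F(x)\le x+\sqrt{n/q}$. So the agent gets at most $\frac1n+\frac2k+\sqrt{n/q}+\frac{6k^2}q$.

Take $k$ large, and then $q$ large.
\end{proof}

\thmHalf*

\begin{proof}
There are $n$ \emph{heavy} items and $2n$ \emph{light} items $\ell_i^c$, where $1\le i\le n$ and $c\in\{0,1\}$. The universe consists of one point of weight $31$ and of the cube $\{0,1\}^n$, with total weight $32$ spread uniformly. Every heavy item covers the point. Item $\ell_i^c$ covers the half of the cube whose $i$th coordinate is $c$. We call $\ell_i^0$ and $\ell_i^1$ \emph{partners}.

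A heavy item and two partners cover everything, so the APS is $63$. A bundle is worth at most $31$ if it has only heavy items, or if it consists of at most five light items with no two partners. We show that the opponent can confine the agent to such bundles.

Scale the budgets so that the agent has $1$ and the opponent has $n-1$. We say that the opponent \emph{bids above} $y$ if he bids $y+\frac1{3n}$. These increments cost him at most $1$ in total. We set this amount aside, and leave the increments out of the counts below. We first describe two endgames, in each of which $\beta$ is an upper bound on the budget of the agent.

\medskip\noindent\emph{Endgame (a).} No heavy item remains, the bundle of the agent consists of $6-j$ light items, and the opponent holds their partners. He bids above $\frac\beta j$ in every round, and takes any item when he wins. The exception is that after she wins an item whose partner remains, he bids above $\beta$ and takes the partner. She wins at most $j-1$ further items. He spends at most $(\frac{2n}j+j-1)\beta$.

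\medskip\noindent\emph{Endgame (b).} The agent holds exactly one item. If it is heavy, the opponent bids above $\beta$ and takes all the light items, at a cost of at most $2n\beta$. If it is light, he bids above $\beta$ and takes its partner and all the heavy items. He then plays~(a) with $j=5$. This costs at most $(n+1+\frac{2n}5+4)\beta\le2n\beta$.

\medskip\noindent\emph{The opening.} Define
\[
c_0=\frac n3+5,\qquad z_x=1-\frac{c_{x-1}}{2n},\qquad c_x=c_{x-1}+z_x\quad(1\le x\le n).
\]
Then $2n-c_x=(1-\frac1{2n})^x(\frac{5n}3-5)$, and so $0<z_x<1$. We claim that a budget of $c_x$ suffices for the opponent when the agent holds nothing and $x$ heavy items remain. For $x=0$, he plays~(a) with $j=6$ and $\beta=1$. For $x\ge1$, he bids above $z_x$. If he wins, he takes a heavy item, is left with $c_{x-1}$, and we apply induction. If she wins, her budget is at most $\beta=1-z_x=\frac{c_{x-1}}{2n}$. As $2n\beta\le c_x$, he can then play~(b).

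For $n\ge1000$ we have $(1-\frac1{2n})^n\ge e^{-n/(2n-1)}>0.606$. Hence
\[
c_n\ <\ 2n-0.606\Big(\frac{5n}3-5\Big)\ =\ 0.99n+3.03\ <\ n-2,
\]
and the opponent can afford this strategy.
\end{proof}

\end{document}
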